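\documentclass[aip,jcp,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ov}{\overline}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Response-Matched Thermodynamic Maps (rmTM): Provable Prediction of Phase Transitions from One Snapshot per State Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generative models aim to predict a phase diagram from configurations recorded under a few thermodynamic conditions. Exponentially tilted thermodynamic maps do this from two training conditions, but without an error bound. Here we introduce response-matched thermodynamic maps (rmTM) and prove such bounds for attractive lattice gases whose interactions are unknown, summable, and unrestricted in range and shape. For pair forces on $N$ sites, one snapshot at each of two chemical potentials determines the coexistence value with error $O(\sqrt{\log N/N})$. Away from that value, the density and the relative entropy per site have errors of the same order at every temperature in a prescribed window. The rates for the coexistence value and the density are optimal up to the logarithm. The training points may lie in the same phase or on the phase boundary, and both training and generation take polynomial time. We also determine how many state points are needed for the error to vanish with system size at a fixed number of snapshots: two for pair forces, three for three-body forces, and no finite number for four-body forces. In the isothermal-isobaric ensemble, three snapshots determine the pressure--temperature coexistence line of a two-state solid.
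\end{abstract}

\maketitle

\section{Introduction}

The conditions under which a material condenses or changes structure are seldom those under which it is easiest to observe. One would therefore like to record configurations at a few convenient state points and infer the equilibrium ensembles everywhere else, including on the other side of a phase transition.

Generative models have made considerable progress on this task. Thermodynamic maps (TM) associate the variance of a diffusion prior with temperature.\cite{herron} The exponentially tilted maps (expTM) of Lee \emph{et al.}\cite{lee} also associate its mean with chemical potential or pressure. Trained at two chemical potentials placed symmetrically about the transition, expTM reproduced the density of a nearest-neighbor lattice gas to within $0.05$, except near the transition. The evidence for these maps is numerical. Conditional flows\cite{schebek} and, most recently, energy-based diffusion models trained on one isotherm\cite{gerhartz} give accurate phase diagrams of continuum systems, but they evaluate the true energy function to correct their estimates.

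Rigorous results for unknown energies come from statistics. Pseudolikelihood\cite{besag} can estimate Ising couplings from one configuration at any temperature.\cite{chatterjee,dagan} Ising distributions can be learned at the sampled state point from polynomially many configurations,\cite{dky} and transition points of nearest-neighbor models can be estimated from queries at chosen fields and sizes.\cite{cai} Long-range forces remain an obstacle. A weak, diffuse attraction hardly affects local structure,\cite{wca} yet it can move or create a transition.\cite{lp} The Frobenius-norm guarantees of Ref.~\onlinecite{dagan} do not resolve such a tail, and for mean-field models one configuration cannot separate the coupling from the field.\cite{comets,ghosal} Training at several state points is an established remedy in coarse-graining.\cite{mullinax,moore} To our knowledge, no theorem says how many are needed when the range and shape of the forces are unknown.

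Here we answer this question for attractive lattice gases. We show that one snapshot measures certain spatially averaged energy differences, which we call responses, almost as accurately as $N$ independent observations would. We then show that matching the responses at two or three state points controls the thermodynamics at all others. For pair forces, this gives a provable version of the grand canonical result of Ref.~\onlinecite{lee}. It needs only one configuration per training point, allows any placement of the two points on an isotherm, and covers every summable attraction.

Section~\ref{sec:methods} recalls the required facts about lattice gases and develops rmTM. Section~\ref{sec:results} treats pair and three-body forces in the grand canonical ensemble, proves the lower bounds, and gives an isothermal-isobaric application. Section~\ref{sec:conclusion} discusses the limits of the results. All results are analytical, and no simulations are reported.

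\section{Methods}
\label{sec:methods}

We first fix the model (Sec.~\ref{sec:model}) and describe its conditional distributions (Sec.~\ref{sec:denoise}). We then construct and analyze rmTM (Sec.~\ref{sec:rmtm}).

\subsection{Attractive lattice gases}
\label{sec:model}

Let $n_x\in\{0,1\}$ be occupations on the periodic lattice $(\mathbb Z/L\mathbb Z)^d$ with $N=L^d\ge2$ sites. Write $|n|=\sum_xn_x$ and $n_A=\prod_{x\in A}n_x$. An interaction of order $k$ has energy $-U_\eps$, where
\begin{equation}
U_\eps(n)=\sum_{1\le|A|\le k}\eps_An_A,\qquad \|\eps\|=\sum_{A\ni0}|\eps_A|,
\end{equation}
and the couplings are translation invariant. We abbreviate them as $\eps_0$, $\eps_{0x}$ and $\eps_{0xy}$. The attractive class $\cA_k$ is defined by
\begin{equation}
\|\eps\|\le W,\qquad \eps_A\ge0\ \text{ for }|A|\ge2 .
\end{equation}
Only $k$ and $W$ are known to the learner. No range, decay rate or sparsity is assumed, so the class includes power laws, mean-field tails and isolated long bonds.

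With $k_B=1$, the grand canonical distribution and its potential are
\begin{equation}
p^\eps_{\beta,\mu}(n)=\frac{e^{\beta[U_\eps(n)+\mu|n|]}}{Z},\qquad \psi=\frac{\log Z}{\beta N}.
\end{equation}
Let $\rho=\partial_\mu\psi$ be the density, $\Gamma(x)=\Cov(n_0,n_x)$, and $\chi=\sum_x\Gamma(x)$ the compressibility. Since $\partial_\mu\rho=\beta\chi$ and $0\le\rho\le1$,
\begin{equation}
\int_{-\infty}^{\infty}\chi\,d\mu\le\beta^{-1}.
\label{eq:intchi}
\end{equation}

Training and target points lie in an arbitrary fixed window $0<\beta_-\le\beta\le\beta_+$, $|\mu|\le\mu_+$, with nonempty interior. In the upper bounds, the training chemical potentials differ pairwise by at least $\gamma>0$. The positive constants $C$ and $c$ may change from line to line. Unless stated otherwise, they depend only on $W$, $\gamma$ and the window. We put
\begin{equation}
\lambda=\sqrt{\log N/N}.
\end{equation}

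We use four known results.

\emph{Positive association.}\cite{fkg} For attractive $\eps$, increasing functions of $n$ have nonnegative covariance (the FKG inequality). In particular, $\Gamma\ge0$.

\emph{Correlation inequalities for pairs.} For $k=2$, the spins $2n_x-1$ form an Ising ferromagnet in the field $(\mu-\mu_c)/2$, where
\begin{equation}
\mu_c=-\eps_0-\tfrac12\sum_{x\ne0}\eps_{0x}.
\label{eq:muc}
\end{equation}
The GHS inequality\cite{ghs} states that all third cumulants of the occupations are nonpositive for $\mu\ge\mu_c$. By symmetry, they are nonnegative for $\mu\le\mu_c$.

\emph{Zeros of the partition function.} For $k=2$, the Lee--Yang theorem\cite{leeyang} places the zeros of $Z$ on the unit circle in $z=e^{-\beta(\mu-\mu_c)}$. Thus $\mu_c$ is the only chemical potential at which a transition can occur as $N\to\infty$, and
\[
2\rho-1=\frac1N\sum_{l=1}^N\frac{1+z_lz}{1-z_lz},\qquad |z_l|=1 .
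\]
This function has positive real part for $\mathrm{Re}\,\mu>\mu_c$. Carath\'eodory's inequality, on the disc of radius $D=|\mu-\mu_c|$, bounds its $j$th derivative at real $\mu$ by $2\,j!/D^j$. By symmetry, on both sides of $\mu_c$,
\begin{equation}
\beta\chi\le1/D,\qquad \beta|\partial_\mu\chi|\le2/D^2 .
\label{eq:LY}
\end{equation}

\emph{Concentration at weak coupling.}\cite{kulske,ccr} Let $\delta_xf$ be the largest change in $f$ caused by flipping site $x$. If $\beta(k-1)\sum_{A\ni0,|A|\ge2}|\eps_A|\le2$, the row and column sums of the Dobrushin matrix are at most $1/2$. Then every $f$ satisfies
\begin{equation}
\log\langle e^{f-\langle f\rangle}\rangle\le C\sum_x(\delta_xf)^2
\label{eq:gauss}
\end{equation}
with an absolute constant $C$. We use this only for lower bounds.

\subsection{Masked denoisers}
\label{sec:denoise}

Let $A$ be a set of at most three sites, and let $k\le3$. Denote by $q_A(n)$ the conditional probability of the observed occupations in $A$, given all the others. This is the exact denoiser for a mask on $A$, and it does not involve $Z$. Let $\E_A$ be the corresponding conditional expectation. Set $\sigma_A=\prod_{x\in A}(2n_x-1)$, and let $\partial_A$ be the product of the differences $\partial_xf=f|_{n_x=1}-f|_{n_x=0}$ over $x\in A$. Summing over the states of $A$ gives
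\begin{equation}
\E_A[\sigma_Af/q_A]=\partial_Af .
\label{eq:ipw}
\end{equation}
We write $\ov f$ for the average of $f$ over all $N$ translates of one snapshot, and $\bar n=|n|/N$.

Call $f$ \emph{regular} if $\max|f|+\sum_x\delta_xf\le C$. Monomials of bounded degree are regular. So is the sum of the terms of $U_\eps$ that meet $A$, because their coefficients have total modulus at most $3W$. Regularity is preserved by boundedly many sums and products, by fixing the occupations in $A$, and by Lipschitz maps. Hence $q_A\ge c$, both $q_A$ and $1/q_A$ are regular, and $\E_A$ preserves regularity.

The following is a block form of Chatterjee's exchangeable-pair argument.\cite{chatterjee,stein} It requires no decay of correlations.

\begin{lemma}
\label{lem:conc}
If $f$ is regular, then
\[
\Pr\big(|\ov f-\ov{\E_Af}|\ge t\big)\le2e^{-cNt^2}.
\]
\end{lemma}

\begin{proof}
Let $g_x$ be the translate of $f-\E_Af$ by $x$, and let $F=\sum_xg_x$. Obtain $n'$ from $n$ by resampling $A+x$ from its conditional distribution. Then $n'$ has the same law as $n$, and $|F(n)-F(n')|\le C$ by regularity. Conditional centering gives $\langle g_x(n)e^{\theta F(n')}\rangle=0$. Using $|e^a-e^b|\le|a-b|(e^a+e^b)/2$, we get
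\[
|\langle g_xe^{\theta F}\rangle|
=|\langle g_x(n)[e^{\theta F(n)}-e^{\theta F(n')}]\rangle|
\le C|\theta|\langle e^{\theta F}\rangle .
\]
Summing over $x$ and integrating in $\theta$ yields $\log\langle e^{\theta F}\rangle\le CN\theta^2$. Chernoff's bound completes the proof.
\end{proof}

\subsection{Response-matched thermodynamic maps (rmTM)}
\label{sec:rmtm}

\subsubsection{Construction}

For $A\ni0$ with $|A|\le k$, define the \emph{response} of a snapshot by
\begin{equation}
R_A(\eps;n)=\ov{\partial_AU_\eps}=\sum_{B\supseteq A}\eps_B\,\ov{n_{B\setminus A}} .
\label{eq:R}
\end{equation}
It is linear in $\eps$. For example, $R_{\{0\}}$ is the mean energy released by inserting a particle. Given snapshots $n^{(j)}$ at known points $(\beta_0,\mu_j)$, rmTM takes four steps.

\begin{enumerate}
\item For each snapshot, fit a pilot interaction $\eps^\flat$ by maximizing the log-pseudolikelihood $\ov{\log q_{\{0\}}}$ over $\|\eps\|\le W$. Let $q_A^\flat$ be its denoisers.
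\item Measure the responses of that snapshot by
\begin{equation}
\hat R_A=R_A(\eps^\flat;n)+\beta_0^{-1}\,\ov{\sigma_A/q^\flat_A}.
\label{eq:Rhat}
\end{equation}
\item Choose $\hat\eps\in\cA_k$ to minimize
\[
\max_{j,A}|R_A(\hat\eps;n^{(j)})-\hat R^{(j)}_A|.
\]
\item At a target $(\beta,\mu)$, generate from $\hat p=p^{\hat\eps}_{\beta,\mu}$.
\end{enumerate}

Step 1 is a smooth concave maximization and Step 3 is a linear program. Each has $O(N^{k-1})$ variables and need only be solved to accuracy $\lambda$, so training takes polynomial time. In Step 4 the exponential tilt acts on the learned distribution, whereas expTM tilts a Gaussian prior.

Step 2 adapts the one-step corrections of semiparametric and high-dimensional statistics.\cite{robins,zhang,vdg} Its inverse weights are related to interaction screening.\cite{vuffray} The difficulty here is that the pilot and the correction use the same, possibly strongly correlated, configuration.

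\subsubsection{Accuracy of the measured responses}

\begin{lemma}
\label{lem:response}
Let $k\le3$ and $\|\eps\|\le W$, with couplings of either sign. At any point in the window, with probability at least $1-C/N$,
\[
\max_A|\hat R_A-R_A(\eps;n)|\le C\lambda .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:conc} to the functions
\[
n_Bn_{B'},\qquad \sigma_A/q_A,\qquad \sigma_A(n_B-\E_An_B)/q_A,
\]
for all $A\ni0$ and all $B,B'$, each with at most three sites. These $O(N^8)$ functions are regular and do not depend on the pilot. With probability at least $1-C/N$, all of them satisfy
\begin{equation}
|\ov f-\ov{\E_Af}|\le C\lambda .
\label{eq:good}
\end{equation}
On this event, Eq.~\eqref{eq:good} also holds for every linear combination whose coefficients have total modulus at most $C$, even if the coefficients depend on the snapshot. Put $G=\beta_0(U_\eps-U_{\eps^\flat})$, and note that $\|\eps-\eps^\flat\|\le2W$.

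We first control the pilot. One has $\log q_{\{0\}}=n_0\phi-\log(1+e^\phi)$, where $\phi=\beta_0(\partial_0U_\eps+\mu)$. The pilot replaces $\phi$ by $\phi-\partial_0G$. Both fields are bounded, so strong concavity in $\phi$ and near-optimality of the pilot give
\[
c\,\ov{(\partial_0G)^2}\le\lambda+\big|\ov{(n_0-\E_{\{0\}}n_0)\,\partial_0G}\big| .
\]
The function averaged on the right is a combination of the $n_B-\E_{\{0\}}n_B$ with $B\ni0$, and its coefficients have bounded total modulus. Thus $\ov{(\partial_0G)^2}\le C\lambda$. By translation invariance, the same holds at every site.

Next let $\omega_A$ be the oscillation of $G$ over the states of $A$, with the other sites fixed. Two such states are joined by single flips, and each state has conditional probability at least $c$. Therefore
\[
\omega_A^2\le C\sum_{x\in A}\E_A(\partial_xG)^2 .
\]
Each $(\partial_xG)^2$ is a combination of the $n_Bn_{B'}$ with bounded total modulus. Equation~\eqref{eq:good} lets us remove $\E_A$ at a cost $C\lambda$, so
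\begin{equation}
\ov{\omega_A^2}\le C\lambda .
\label{eq:osc}
\end{equation}

Finally, let $g=G-\E_AG$. Then $|g|\le\omega_A\le C$ and $\E_Ag=0$, which gives
\[
\frac{1}{q_A^\flat}=\frac{e^{g}\,\E_Ae^{-g}}{q_A}=\frac{1+g}{q_A}+O(\omega_A^2).
\]
Only the terms of $G$ that meet $A$ contribute to $g$. Hence Eq.~\eqref{eq:good} applies to $\sigma_A(1+g)/q_A$. By Eq.~\eqref{eq:ipw}, its conditional mean is $\partial_AG$. Together with Eq.~\eqref{eq:osc}, this yields
\[
\ov{\sigma_A/q_A^\flat}=\beta_0R_A(\eps-\eps^\flat;n)+O(\lambda).
\]
Substitution into Eq.~\eqref{eq:Rhat} proves the claim.
\end{proof}

The true interaction is a candidate in Step 3. Thus, on the event of Lemma~\ref{lem:response}, the final error $\Delta=\eps-\hat\eps$ satisfies
\begin{equation}
|R_A(\Delta;n^{(j)})|\le C\lambda\quad\text{for all $A$ and $j$},
\label{eq:match}
\end{equation}
as well as $\|\Delta\|\le2W$.

\subsubsection{Transfer to other state points}

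The snapshots supply independent constraints because their densities differ.

\begin{lemma}
\label{lem:sep}
For $\eps\in\cA_k$, one has $\chi\ge c$ throughout the window. If $\mu_2-\mu_1\ge\gamma$, then $\bar n^{(2)}-\bar n^{(1)}\ge c$ with probability at least $1-2e^{-cN}$.
\end{lemma}

\begin{proof}
FKG gives $\chi\ge\rho(1-\rho)$. This is at least $c$ because conditional occupation probabilities are bounded away from $0$ and $1$. Put $a=\gamma/3$. Convexity of $\psi$ gives
\[
\log\langle e^{\beta_0a|n|}\rangle_{\mu_1}\le\beta_0aN\rho(\mu_1+a).
\]
So $\bar n^{(1)}\le\rho(\mu_1+a)+t$, except with probability $e^{-\beta_0aNt}$. In the same way, $\bar n^{(2)}\ge\rho(\mu_2-a)-t$. Since $\chi\ge c$, the difference $\rho(\mu_2-a)-\rho(\mu_1+a)$ has a positive constant lower bound. Take $t$ to be one third of that bound.
\end{proof}

We compare the true and learned systems along the segment $\eps^t=\hat\eps+t\Delta$, $0\le t\le1$, which stays in $\cA_k$. Hats denote quantities of the learned system, and
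\[
\mathcal K=\frac1N\big[\KL(p\|\hat p)+\KL(\hat p\|p)\big]
\]
is the symmetrized relative entropy per site. Direct calculation gives
\begin{equation}
\partial_t\psi=\frac{\langle U_\Delta\rangle_t}{N},\qquad
\mathcal K=\beta\,\frac{\langle U_\Delta\rangle_1-\langle U_\Delta\rangle_0}{N}.
\label{eq:path}
\end{equation}

\begin{lemma}
\label{lem:transfer}
Fix $\beta\in[\beta_-,\beta_+]$. Suppose that $|\langle U_\Delta\rangle_t|\le N\zeta(1+\chi_t)$ for all $t\in[0,1]$ and all real $\mu$. Then, for every $\mu$,
\[
|\hat\psi-\psi|\le C\sqrt\zeta,\qquad \int_\mu^{\mu+1}\mathcal K\,d\mu'\le C\zeta .
\]
\end{lemma}

\begin{proof}
By Eqs.~\eqref{eq:intchi} and \eqref{eq:path}, the integrals of $\mathcal K$ and $|\hat\psi-\psi|$ over any unit interval are at most $C\zeta$. The difference $\hat\psi-\psi$ is $1$-Lipschitz in $\mu$ and bounded by $2W$. Its integrated modulus over $[\mu,\mu+1]$ is therefore at least $c|\hat\psi(\mu)-\psi(\mu)|^2$.
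\end{proof}

\section{Results}
\label{sec:results}

\subsection{Grand canonical application: pair attractions}

The class $\cA_2$ contains, for suitable $W$, the lattice gas studied with expTM. That model has $\eps_0=0$ and $\eps_{0x}=4$ for four nearest neighbors, so Eq.~\eqref{eq:muc} gives $\mu_c=-8$.

\begin{theorem}[Two snapshots suffice]
\label{thm:pair}
Let $\eps\in\cA_2$. Train rmTM on one snapshot at each of $(\beta_0,\mu_1)$ and $(\beta_0,\mu_2)$. With probability at least $1-C/N$,
\begin{equation}
|\hat\mu_c-\mu_c|\le C\lambda .
\end{equation}
On the same event, at every $(\beta,\mu)$ in the window, with $D=|\mu-\mu_c|$,
\begin{align}
|\hat\rho-\rho|&\le C\lambda/D^2,\\
\mathcal K&\le C\lambda/D,\\
|\hat\psi-\psi|&\le C\min\{\lambda/D,\sqrt\lambda\}.
\end{align}
At every target, including $\mu=\mu_c$, one can sample $\hat p$ to total variation error $\xi$ in time polynomial in $N$ and $1/\xi$.
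\end{theorem}

\begin{proof}
Let $S_2=\sum_{x\ne0}\Delta_{0x}$. For pair forces, the responses are
\[
R_{\{0,x\}}(\Delta;n)=\Delta_{0x},\qquad R_{\{0\}}(\Delta;n)=\Delta_0+S_2\bar n .
\]
Equation~\eqref{eq:match} and Lemma~\ref{lem:sep} therefore give
\begin{equation}
\max_{x\ne0}|\Delta_{0x}|+|\Delta_0|+|S_2|\le C\lambda .
\label{eq:three}
\end{equation}
By Eq.~\eqref{eq:muc}, the coexistence value of every $\eps^t$ lies within $C\lambda$ of $\mu_c$. This proves the first claim.

For each $t$, translation invariance gives
\begin{equation}
\frac{\langle U_\Delta\rangle}{N}=\Delta_0\rho+\frac{S_2}{2}\rho^2+\frac12\sum_{x\ne0}\Delta_{0x}\Gamma(x).
\label{eq:U2}
\end{equation}
Since $\Gamma\ge0$, the right side is at most $C\lambda(1+\chi)$ in modulus. Lemma~\ref{lem:transfer} now gives $|\hat\psi-\psi|\le C\sqrt\lambda$.

The bounds involving $D$ are trivial when $D$ is at most a constant multiple of $\lambda$, since their left sides are bounded. Otherwise $\mu$ is at least $D/2$ from the coexistence value of every $\eps^t$. Equation~\eqref{eq:LY} then gives $1+\chi_t\le C/D$, because $D$ is bounded on the window. The bounds on $\psi$ and $\mathcal K$ follow from Eq.~\eqref{eq:path}.

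For the density, $\partial_t\rho=\partial_\mu\partial_t\psi$, so Eq.~\eqref{eq:U2} gives
\[
\partial_t\rho=(\Delta_0+S_2\rho)\beta\chi+\frac12\sum_{x\ne0}\Delta_{0x}\,\partial_\mu\Gamma(x).
\]
By GHS, all the $\partial_\mu\Gamma(x)$, including the one at $x=0$, have the same sign. Hence $\sum_x|\partial_\mu\Gamma(x)|=|\partial_\mu\chi|\le C/D^2$. It follows that $|\partial_t\rho|\le C\lambda/D^2$, and we integrate over $t$.

Finally, $\hat p$ is an Ising ferromagnet in a uniform field. Such distributions can be sampled in polynomial time on every graph and at every temperature.\cite{js,rw}
\end{proof}

The individual couplings need not be resolved. In a mean-field tail each has size $1/N$, far below the noise level $\lambda$. The second snapshot recovers their sum, and the correlation inequalities show that the unresolved detail has little thermodynamic effect.

The rate is optimal up to $\sqrt{\log N}$. Consider two ideal lattice gases, with $\eps_0=0$ and $\eps_0=a/\sqrt N$. The laws of their two snapshots have relative entropy at most $Ca^2$. For small $a$, Pinsker's inequality makes their total variation distance at most $1/2$. Their values of $\mu_c$, and of $\rho$ and $\psi$ at any target, differ by at least $ca/\sqrt N$. By Le Cam's two-point argument,\cite{tsybakov} every estimator errs by at least half this amount on one of them with probability at least $1/4$.

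\subsection{Grand canonical application: three-body attractions}

Three-body forces break particle--hole symmetry. The phase boundary then has no formula like Eq.~\eqref{eq:muc}, and the GHS and Lee--Yang theorems are not available. One more snapshot nevertheless suffices.

\begin{theorem}[Three snapshots suffice]
\label{thm:triple}
Let $\eps\in\cA_3$. Train rmTM on one snapshot at each of three points $(\beta_0,\mu_j)$ at which $\chi\le\chi_0$. For $0<\eta<1$, put $\zeta=\sqrt{(1+\chi_0/\eta)\lambda}$. With probability at least $1-\eta-C/N$, throughout the window,
\begin{equation}
|\hat\psi-\psi|\le C\sqrt\zeta,\qquad\int_\mu^{\mu+1}\mathcal K\,d\mu'\le C\zeta .
\end{equation}
On the same event, for every $w>0$,
\begin{equation}
\hat\rho(\mu-w)-\frac{C\sqrt\zeta}{w}\le\rho(\mu)\le\hat\rho(\mu+w)+\frac{C\sqrt\zeta}{w}.
\label{eq:levy}
\end{equation}
\end{theorem}

Equation~\eqref{eq:levy} locates a density jump of size $b$ to within $O(\sqrt\zeta/b)$, on top of its finite-size width. The condition on $\chi$ concerns only the training points. By Eq.~\eqref{eq:intchi}, it fails on a set of chemical potentials of measure at most $1/(\beta_0\chi_0)$.

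\begin{proof}
Keep $S_2$ as above. For $x\ne0$, define
\[
a_x=\sum_{y\ne0,x}\Delta_{0xy},\qquad S_3=\tfrac12\sum_{x\ne0}a_x .
\]
Then $\sum_x|a_x|\le4W$. Let $\tilde\Gamma(x)=\ov{n_0n_x}-\bar n^2$ be the empirical covariance of a snapshot. Translation invariance turns the responses of $\Delta$ into
\begin{align*}
R_{\{0,x,y\}}&=\Delta_{0xy},\\
R_{\{0,x\}}&=\Delta_{0x}+a_x\bar n,\\
R_{\{0\}}&=\Delta_0+S_2\bar n+S_3\bar n^2+\tfrac12\sum_{x\ne0}a_x\tilde\Gamma(x).
\end{align*}
By Eq.~\eqref{eq:match} and Lemma~\ref{lem:sep}, every $\Delta_{0xy}$, $\Delta_{0x}$ and $a_x$ is $O(\lambda)$. Their sums of absolute values are bounded, so
\begin{equation}
\sum_xa_x^2+\sum_{\{x,y\}}\Delta_{0xy}^2\le C\lambda .
\label{eq:l2}
\end{equation}

We next bound $\tilde\Gamma$, using Newman's device of dominating a function by a linear one.\cite{newman} Both functions $2\bar n\pm\ov{n_0n_x}$ are increasing, so FKG gives
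\[
\Var(\ov{n_0n_x})\le4\Var(\bar n)=4\chi/N .
\]
Also $|\bar n^2-\rho^2|\le2|\bar n-\rho|$. Hence $\tilde\Gamma(x)-\Gamma(x)$ has mean square at most $16\chi/N$. Since $\sum_x\Gamma(x)^2\le\chi/4$, we obtain $\langle\sum_x\tilde\Gamma(x)^2\rangle\le25\chi$. By Markov's inequality, all three snapshots have $\sum_x\tilde\Gamma(x)^2\le75\chi_0/\eta$, except with probability $\eta$.

By Cauchy--Schwarz and Eq.~\eqref{eq:l2}, the last term of $R_{\{0\}}$ is then $O(\zeta)$. So the quadratic $\Delta_0+S_2\bar n+S_3\bar n^2$ is $O(\zeta)$ at three separated densities. Lagrange interpolation gives
\[
|\Delta_0|+|S_2|+|S_3|\le C\zeta .
\]

Now take any $\eps^t$ at any target. Let $u(x,y)$ be the third cumulant of $n_0,n_x,n_y$. Expanding moments in cumulants gives
\begin{align}
\frac{\langle U_\Delta\rangle}{N}={}&\Delta_0\rho+\frac{S_2}{2}\rho^2+\frac{S_3}{3}\rho^3
+\frac12\sum_{x\ne0}(\Delta_{0x}+\rho a_x)\Gamma(x)\nonumber\\
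&+\frac13\sum_{\{x,y\}}\Delta_{0xy}\,u(x,y).
\label{eq:U3}
\end{align}
The first line is at most $C\zeta+C\lambda\chi$ in modulus.

For the second line, both functions $n_x+n_y\pm(n_x-\rho)(n_y-\rho)$ are increasing. Their covariances with $n_0$ are nonnegative, so $|u|\le\Gamma(x)+\Gamma(y)$. The same argument applies with either other site in the role of $0$. Thus $|u|$ is at most twice the median of $\Gamma(x)$, $\Gamma(y)$ and $\Gamma(y-x)$, and
\[
u^2\le4\big[\Gamma(x)\Gamma(y)+\Gamma(x)\Gamma(y-x)+\Gamma(y)\Gamma(y-x)\big].
\]
It follows that $\sum_{\{x,y\}}u^2\le12\chi^2$. By Eq.~\eqref{eq:l2}, the second line of Eq.~\eqref{eq:U3} is at most $C\sqrt\lambda\,\chi$ in modulus. Lemma~\ref{lem:transfer} now gives the bounds on $\psi$ and $\mathcal K$, for all real $\mu$.

Finally, convexity gives
\[
\rho(\mu)\le\frac{\psi(\mu+w)-\psi(\mu)}{w}\le\hat\rho(\mu+w)+\frac{C\sqrt\zeta}{w}.
\]
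The other half of Eq.~\eqref{eq:levy} follows in the same way.
\end{proof}

\subsection{Number of training state points}

The numbers two and three cannot be lowered, and the pattern stops at four-body forces. The bounds below apply to every method that learns from configurations alone, including neural ones.

\begin{theorem}
\label{thm:lower}
Fix any $m$ training points in the window, with $M$ independent snapshots at each. Suppose that
\begin{enumerate}
\item[(a)] $k=2$ and $m=1$; or
\item[(b)] $k=3$ and $m=2$; or
\item[(c)] $k=4$ and $m$ is arbitrary.
\end{enumerate}
There are $c>0$ and $L_0$, depending only on $W$, $m$ and the window, with the following property. For $L\ge L_0$ and every estimator $\hat\psi$, some $\eps\in\cA_k$ makes
\begin{equation}
\inf_{b\in\mathbb R}\ \sup_{\beta,\mu}|\hat\psi-\psi-b|\ge cM^{-1/2}
\end{equation}
with probability at least $1/4$, where the supremum is over the window. In case (a), the same lower bound holds for estimating $\mu_c$.
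\end{theorem}

The bound does not decrease with $N$. At one state point, therefore, at least $cN/\log N$ snapshots are needed to match the accuracy in $\mu_c$ that Theorem~\ref{thm:pair} obtains from two. Case (a) is a quantitative form of the mean-field obstruction in Refs.~\onlinecite{comets,ghosal}. All models used in the proof have bounded $\chi$, as in Theorem~\ref{thm:triple}.

\begin{proof}
We compare $U_0$ with $U_t=U_0+tN\Phi$ for small $t\ge0$. In each case, both are in $\cA_k$ and are weak enough for Eq.~\eqref{eq:gauss} to hold throughout the window. Averages refer to $U_0$. We will arrange three properties.
\begin{enumerate}
\item[(i)] $\delta_x\Phi\le C/N$ for all $x$.
\item[(ii)] At training point $j$, $|\Phi-\phi_j|\le CX_j^2$, where $\phi_j$ is a constant, $\langle X_j\rangle=0$, and $\delta_xX_j\le C/N$.
\item[(iii)] $\langle\Phi\rangle$ varies by at least $c$ over the window.
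\end{enumerate}

These properties imply the result. By Eq.~\eqref{eq:gauss}, $\langle e^{aNX_j^2}\rangle\le2$ for some constant $a>0$. With $Y=\beta_jN(\Phi-\phi_j)$, the relative entropy between the two laws of one snapshot is then
\[
\log\langle e^{tY}\rangle-t\langle Y\rangle\le\tfrac12t^2\langle Y^2e^{t|Y|}\rangle\le Ct^2
\]
for small $t$. Taking $t=c/\sqrt M$ makes the total variation distance between the full data sets at most $1/2$. On the other hand, (i) and Eq.~\eqref{eq:gauss} give
\[
\psi_t-\psi_0=\frac{\log\langle e^{\beta tN\Phi}\rangle}{\beta N}=t\langle\Phi\rangle+O(t^2).
\]
By (iii), this difference varies by at least $ct$ over the window. Le Cam's argument gives the claim. It remains to construct the models.

\emph{Cases (a) and (b).} Take $U_0=\alpha N\sum_{l=2}^k\bar n^l$ with $\alpha>0$ small. Let $\rho_j$ be its density at training point $j$. Set $\Phi=Q(\bar n)$, where
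\[
Q(0)=0,\qquad Q'(\rho)=\prod_{j=1}^{k-1}(\rho-\rho_j).
\]
The coefficients of $Q$ of degree at least two are at least $-1$, so $U_t$ is attractive for $t\le\alpha$. Property (i) is immediate. Property (ii) holds with $X_j=\bar n-\rho_j$, because $Q'(\rho_j)=0$. For (iii), we have $\langle\Phi\rangle=Q(\rho)+O(1/N)$. By Lemma~\ref{lem:sep}, $\rho$ covers an interval of length at least $c$ along an isotherm. Since $Q'$ is monic, $Q$ varies by at least a positive constant on that interval.

In case (a), Eq.~\eqref{eq:muc} shows that the perturbation moves $\mu_c$ by $t(\rho_1-1/2)$. We may add either $0$ or $W/4$ to the one-body term of $U_0$. By Lemma~\ref{lem:sep}, one of these choices has $|\rho_1-1/2|\ge c$, which proves the claim for $\mu_c$.

\emph{Case (c).} Let $e$ be a lattice unit vector. For $1\le r\le m+1$, put $V_r=\ov{n_0n_{re}}$, and take
\[
U_0=JN(V_1-\bar n)+\alpha N\Big(\sum_rV_r\Big)^2,
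\]
with $J>0$ small and fixed. For $\alpha=0$ and $\mu=0$, this is a set of independent Ising rings in zero field. Thus, uniformly in $\beta$ as $L\to\infty$,
\[
\langle V_r\rangle\to\tfrac14(1+z^r),\qquad z=\tanh(\beta J/4).
\]
These $m+1$ functions of $\beta$ are linearly independent on $[\beta_-,\beta_+]$. By compactness, every unit vector $\mathbf w$ has $|\sum_rw_r\langle V_r\rangle|\ge c$ at some temperature, for large $L$.

This remains true, with a smaller $c$, for a small fixed $\alpha>0$. Indeed,
\[
\partial_\alpha\langle V_r\rangle=\beta N\,\Cov\Big(V_r,\big(\textstyle\sum_{r'}V_{r'}\big)^2\Big)=O(1),
\]
since both variances are $O(1/N)$ by Eq.~\eqref{eq:gauss}.

Now choose a unit vector $\mathbf w\in\mathbb R^{m+1}$ orthogonal to the $m$ vectors $(\langle V_r\rangle)_r$ at the training points. Set $X=\sum_rw_rV_r$ and $\Phi=-X^2$. The coefficient of $NV_rV_{r'}$ in $U_t$ is $\alpha-tw_rw_{r'}$, which is nonnegative for $t\le\alpha$. Hence $U_t\in\cA_4$. Properties (i) and (ii) hold with $X_j=X$ and $\phi_j=0$. At the training points $\langle\Phi\rangle=O(1/N)$, whereas at some target $\langle\Phi\rangle\le-\langle X\rangle^2\le-c$. This is (iii).
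\end{proof}

Case (c) has a simple physical origin. Pair and three-body tails couple a local pattern to the distant system only through its density. A four-body tail can couple it to arbitrarily many independent pair correlations, and finitely many state points cannot probe them all.

\subsection{Isothermal-isobaric application: a two-state solid}

As a model of a pressure-driven polymorphic transition, let $n_x$ label which of two local structures molecule $x$ adopts. Converting one molecule changes the preferred volume by a known amount $v\ne0$. It also changes the internal entropy by an unknown amount $s$, with $|s|\le W$. In the harmonic approximation, with $V\in\mathbb R$, the weight of $(n,V)$ is the exponential of
\[
\beta\Big[U_\eps(n)+Ts|n|-\frac{\kappa}{2N}(V-V_0-v|n|)^2-PV\Big],
\]
where $\eps\in\cA_2$ and $\kappa>0$. Infinite-range tails arise naturally here. If the interactions at fixed volume have short range, then $U_\eps$ must contain the elastic term $\kappa v^2|n|^2/2N$.

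Integrating out $V$ leaves a lattice gas with $\mu=Ts-Pv$. Its coexistence line is
\begin{equation}
P_c(T)=(Ts-\mu_c)/v .
\end{equation}
Given $n$, the volume is Gaussian with mean $V_0+v|n|-NP/\kappa$ and variance $NT/\kappa$. It can thus be generated directly when $V_0$ and $\kappa$ are known.

\begin{corollary}
Take one snapshot at each of $(T_0,P_1)$, $(T_0,P_2)$ and $(T_1,P_3)$, where $P_1\ne P_2$ and $T_1\ne T_0$. With probability at least $1-C/N$,
\[
\sup_T|\hat P_c(T)-P_c(T)|\le C\lambda
\]
over the temperature window. The other bounds of Theorem~\ref{thm:pair} hold for the labels $n$, with $D=|v|\,|P-P_c(T)|$. Here $C$ also depends on $v$, the pressure window, $|P_1-P_2|$ and $|T_1-T_0|$.
\end{corollary}

\begin{proof}
Absorb $Ts$ into the one-body term, call the result $\eps(T)$, and enlarge $W$ accordingly. The chemical potential $-Pv$ is now known. The first two snapshots give an estimate $\hat\eps$ of $\eps(T_0)$ that obeys Eq.~\eqref{eq:three}. Apply Steps 1 and 2 to the third snapshot at temperature $T_1$, and set
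\[
\hat s=\frac{\hat R^{(3)}_{\{0\}}-R_{\{0\}}(\hat\eps;n^{(3)})}{T_1-T_0}.
\]
Lemma~\ref{lem:response} and Eq.~\eqref{eq:three} give $|\hat s-s|\le C\lambda$. Adding $(T-T_0)\hat s$ to $\hat\eps_0$ therefore gives an estimate of $\eps(T)$ that obeys Eq.~\eqref{eq:three} at every $T$. The rest of the proof of Theorem~\ref{thm:pair} applies unchanged.
\end{proof}

The second temperature is essential. The change $(\eps_0,s)\to(\eps_0-T_0\theta,s+\theta)$ preserves every distribution on the isotherm $T_0$, but shifts $P_c(T)$ by $(T-T_0)\theta/v$. Thus no amount of data on one isotherm determines the Clapeyron slope $s/v$, once unobserved degrees of freedom carry entropy. This is relevant to training on structural descriptors at a single temperature, as in the CO$_2$ example of Ref.~\onlinecite{lee}.

\section{Conclusion}
\label{sec:conclusion}

We have shown that the two-point extrapolation observed with expTM can be achieved with a guarantee, by a different construction, for every lattice gas with summable pair attractions. One configuration at each training point suffices, and the coexistence value is recovered at the optimal rate up to a logarithm. Three state points suffice for three-body attractions. Neither count can be reduced, and for four-body attractions no finite count makes the error vanish with system size at a fixed number of snapshots.

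The results have limits. They assume attractive, translation-invariant interactions on a lattice, with all occupations observed, and they do not cover molecular CO$_2$. The constants can grow exponentially with $\beta_+(W+\mu_+)$, so we make no claim about numerical performance on small lattices. For three-body forces, we have proved neither an optimal rate nor an efficient sampler. Lemma~\ref{lem:response} itself needs no attraction, so it may be a useful starting point for systems with a repulsive core and an attractive tail.

\end{document}
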